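\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
\theorembodyfont{\normalfont}
\newtheorem{atom}{}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{Non-projective normal surfaces from two cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{\emph{Key words:} non-projective surface, Picard group,
affine cone.}
\footnotetext{\emph{Mathematics subject classification (2020):}
14C22, 14J17.}

\begin{abstract}
We give a short proof of Schr\"oer's results on non-projective normal
proper surfaces. Three surfaces with the required properties arise by
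adding two points to a hypersurface $uv=s$ over a curve, and one
calculation controls all three Picard groups. The proof works over
every field that is not algebraic over a finite field.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of
Schr\"oer \cite{Sch}, according to which the invertible sheaves on a
normal proper surface $Z$ can misbehave in three ways. As usual, we
write $\NS(Z)=\Pic(Z)/\Pic^\circ(Z)$ and $\N(Z)=\Pic(Z)/\Pic^\tau(Z)$
for their classes modulo algebraic and numerical equivalence.

Let $C$ be a smooth projective geometrically connected curve over a
field $k$, with rational points $p,q$ such that $p-q$ has infinite
order in $\Pic(C)$. We shall glue the affine cones over $C$ belonging
to the ample divisors
\[
A=q \qquad\text{and}\qquad B=2p+(e-1)q, \qquad e\in\{0,1,2\},
\]
to a hypersurface $uv=s$, where $s$ is an equation of $A+B$. The result
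is a \emph{non-projective normal proper surface $Z_e$, birational to
$\PP^1\times C$}, and the following holds.
\begin{enumerate}\itshape
\item[\upshape(i)] We have $\Pic(Z_1)=\NS(Z_1)=\N(Z_1)=\ZZ$, and the
intersection form is zero. The Picard group is pulled back along a
morphism $Z_1\to\PP^1$.
\item[\upshape(ii)] We have $\Pic(Z_0)=0$.
\item[\upshape(iii)] The surface $Z_2$ has a birational morphism to a
normal projective surface, and contains an integral Cartier divisor $D$
with $D^2>0$.
\end{enumerate}
The existence of such surfaces is Schr\"oer's theorem. Kleiman
\cite[Rem.~7.2, p.~664]{SGA6} had asked whether the form on $\N(Z)$
must be non-degenerate, and whether a class of positive square forces
projectivity; by (i) and (iii), neither is true.

\bigskip
Non-projective normal surfaces go back to Nagata \cite{Nag}. Schr\"oer
blows up $\PP^1\times C$ in three different ways and applies a
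contraction theorem. He controls the Picard groups by means of formal
functions, the Picard scheme, the theorem of the base and a counting
argument. Related examples appear in Koll\'ar \cite[Aside~3.46]{Kol} and
in Fujino \cite[\S12]{Fuj}, who follows a suggestion of K.~Fujita and
includes a surface with trivial Picard group. Fujino, Moriyama and Sato
\cite[\S3]{FMS} rework Schr\"oer's third example, replacing the counting
argument by a non-torsion class $p-q$ and obtaining the contractions
from the abundance and basepoint-free theorems.

The obstruction we use, two copies of $C$ collapsed to points together
with a class of infinite order, is that of \cite{Sch} and \cite{FMS}.
Our charts are familiar from the theory of torus actions
\cite{FZ,AHS}, as is the fact that Cartier divisors are principal on the
cones (compare \cite{PS}), but no result of that theory is needed. What
this note contributes is the treatment of all three examples in one
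explicit family. There are no blow-ups and no contractibility criteria,
and the one calculation, in \ref{pic}, rests on the fact that an
invertible Laurent polynomial is a monomial.

\bigskip
From now on, $k$ is any field that is \emph{not algebraic over a finite
field}. This includes the uncountable fields of \cite{Sch}, and each
curve allowed there has points $p,q$ as above. Countable algebraically
closed fields are already treated in \cite[Rem.~12.6]{Fuj} and
\cite{FMS}. Over the fields we exclude, normal proper surfaces are
projective by a theorem of Artin \cite[Cor.~2.11]{Art}.

\section{A surface with trivial intersection form}

We first construct $Z=Z_e$ and examine its Cartier divisors, for all
three values of $e$ at once. Then we put $e=1$.

\begin{atom}\label{curve}
Let us check that $C,p,q$ exist over $k$. It suffices to find an
elliptic curve, with origin $q$, and a rational point $p$ of infinite
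order. In characteristic zero, take $y^2=x^3-2$ and $p=(3,5)$. By the
Nagell--Lutz theorem \cite[VIII.7.2]{Sil}, a torsion point over $\QQ$
with $y\neq0$ would satisfy $y^2\mid108$.

In positive characteristic, choose $\theta\in k$ transcendental over the
prime field and take
\[
(\theta^3-\theta)y^2=x^3-x,\quad p=(\theta,1),
\qquad\text{or}\qquad
y^2+y=x^3+\theta^3,\quad p=(\theta,0),
\]
according as the characteristic is odd or two. Over $\bar k$, a change
of the coordinate $y$ alone gives $y^2=x^3-x$ or $y^2+y=x^3$. The
torsion points of these curves are algebraic over the prime field,
whereas $p$ has $x=\theta$.
\end{atom}

\begin{atom}\label{hyper}
Let $K=k(C)(t)$ be the function field of $\PP^1\times C$. Cover $C$ by
affine open subsets $V$ on which $A=\dv(\alpha)$ and $B=\dv(\beta)$ are
principal, and put
\[
u=\alpha/t,\qquad v=\beta t,\qquad s=\alpha\beta .
\]
Then $s\in\O(V)$, because $A+B=2p+eq$ is effective. Other choices of
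$\alpha,\beta$ change $u,v$ by units of $\O(V)$, so the rings
$\O(V)[u,v]\subset K$ define an affine morphism $\pi\colon W\to C$. The
only relation is $uv=s$, since $1$ and the $u^n,v^n$ with $n>0$ are
linearly independent over $\O(V)$.

The open subsets $W_+=\{u\neq0\}$ and $W_-=\{v\neq0\}$ have coordinate
rings $\O(V)[u^{\pm1}]$ and $\O(V)[v^{\pm1}]$ over $V$, so they are
smooth. They omit only the points $u=v=0$, of which there is one over
each point of $A+B$. Thus $W$ is locally a hypersurface with isolated
singularities in a smooth threefold, and is therefore normal.
\end{atom}

\begin{atom}\label{cone}
The rings $\O(V)[1/u]$ define a line bundle $L_+\to C$, in which $W_+$
is the complement of the zero section. In the same way the rings
$\O(V)[1/v]$ define $L_-\supset W_-$. The global functions on $L_\pm$
are
\[
R_+=\bigoplus_{n\geq0}H^0(C,nA)\,t^n,\qquad
R_-=\bigoplus_{n\geq0}H^0(C,nB)\,t^{-n}.
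\]
These rings are normal because $L_\pm$ is, and finitely generated
because $A$ and $B$ are ample. Their spectra $U_\pm$ are the usual
affine cones over $C$; call the vertices $z_\pm$.

Recall that $L_\pm\to U_\pm$ sends the zero section to $z_\pm$ and
identifies $W_\pm$ with $U_\pm\setminus\{z_\pm\}$. Indeed, let
$r\in R_\pm$ be non-zero and homogeneous of positive degree. The locus
$r\neq0$ in $L_\pm$ is the part of $W_\pm$ over an affine open subset of
$C$, so it is affine, with coordinate ring $R_\pm[1/r]$. By ampleness
these loci cover $W_\pm$.

Now glue $U_+$ to $W$ along $W_+$, and $U_-$ along $W_-$. This gives a
normal integral scheme of finite type
\[
Z=W\cup\{z_+,z_-\}
\]
with function field $K$.
\end{atom}

\begin{atom}\label{proper}
An integral scheme of finite type over $k$ is proper, and in particular
separated, if each valuation ring of its function field containing $k$
has exactly one center on it \cite[II, Ex.~4.5]{Har}. Let
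$\Lambda\subset K$ be such a ring. Then $\Lambda\cap k(C)=\O_{C,c}$ for
a unique point $c\in C$, possibly the generic one. Choose $V$ containing
$c$.

A center in $W$ has to lie in the affine scheme $\pi^{-1}(V)$. So there
is one if and only if $u,v\in\Lambda$, and then there is only one. Next,
the elements of degree $n>0$ in $R_+$ have the form $au^{-n}$ with
$a\in\O_{C,c}$, and by ampleness $a$ is a unit for one of them. Hence
$z_+$ is a center if and only if $1/u\in\mathfrak m_\Lambda$, that is,
$u\notin\Lambda$. Likewise $z_-$ is a center if and only if
$v\notin\Lambda$. Since $uv=s\in\Lambda$, exactly one of the three cases
occurs. Thus $Z$ is proper.
\end{atom}

\begin{atom}\label{pic}
The locus $v=0$ in $W$ consists of an affine line over $p$ and, if
$e>0$, an affine line over $q$. Let $P,Q\subset Z$ be their closures,
with the convention $Q=0$ for $e=0$. No other prime divisor is disjoint
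from $W_-$. We claim that \emph{every Cartier divisor $D$ on $Z$ is
linearly equivalent to a multiple of $Q$}.

The generic fibre of $L_\pm\to C$ is an affine line, so each divisor on
$L_\pm$ is linearly equivalent to a combination of fibres. In other
words, all invertible sheaves on $L_\pm$ come from $C$. The pullback of
$\O_Z(D)$ is trivial on the zero section, which maps to a point, and is
therefore trivial. Hence $D$ is principal on $W_+$ and on $W_-$.

Since $D$ is principal on $W_-$, we may assume that $D=iP+jQ$, where
$j=0$ if $e=0$. On $W_+$ this divisor equals $\pi^*(ip+jq)$, and it is
the divisor of a rational function. That function is a unit on the
generic fibre $\Spec k(C)[t^{\pm1}]$, hence a monomial $gt^n$ with
$g\in k(C)^\times$. The divisor of $t=\alpha/u$ on $W_+$ is $\pi^*q$, so
\[
ip+jq=\dv(g)+nq\qquad\text{on } C.
\]
Taking degrees gives $n=i+j$. Then $i(p-q)$ is principal, so $i=0$, as
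claimed.
\end{atom}

\begin{atom}\label{nonproj}
Let $P'\subset Z$ be the closure of the line $u=0$ over $p$. It does not
meet $Q$ in $W$, since $p\neq q$. Nor does it meet $Q$ at a vertex,
since $P'$ avoids $U_+$ and $Q$ avoids $U_-$. By \ref{pic}, every
invertible sheaf on $Z$ is trivial on the proper curve $P'$. Thus
\emph{none of the surfaces $Z_e$ is projective}.
\end{atom}

\begin{atom}\label{first}
Now let $e=1$, so that $A=q$ and $B=2p$. The function $t$ is regular on
$U_+$ and on $\pi^{-1}(C\setminus\{p\})$, where we can take $\beta=1$.
Its inverse is regular on $U_-$ and on $\pi^{-1}(C\setminus\{q\})$,
where we can take $\alpha=1$. Hence $t$ is a morphism $Z_1\to\PP^1$.

The fibre over $0$ avoids $U_-$ and equals $\pi^*q$ on $W_+$, so it is
the divisor $Q$. In particular $Q$ is Cartier with $Q^2=0$, and by
\ref{pic} it generates $\Pic(Z_1)$. Moreover $Q\cdot P=1$, because
$u=1/t$ is a coordinate on the line $P\cap W$. It follows that
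$\Pic(\PP^1)\to\Pic(Z_1)$ is bijective and that
$\Pic^\circ(Z_1)\subset\Pic^\tau(Z_1)=0$. This proves (i).
\end{atom}

\section{A surface with trivial Picard group}

The second example requires no further work.

\begin{atom}
Let $e=0$, so that $A=q$ and $B=2p-q$. Here $Q=0$, and \ref{pic} says
that every Cartier divisor on $Z_0$ is principal. This proves (ii).
\end{atom}

\section{A surface with a divisor of positive square}

Finally let $e=2$, so that $A=q$ and $B=2p+q$. We write down a
generically finite morphism $Z_2\to\PP^2$, and find the divisor in the
preimage of a line.

\begin{atom}\label{map}
By Riemann--Roch there is a non-constant $f\in k(C)$ whose only pole is
$q$, of order $m$ say. Consider the rational map
$\varphi=(t^m:t^{-m}:f)$ from $Z_2$ to $\PP^2$. Near $q$ we take
$\alpha=\beta$ to be a uniformizer. Then
\[
\varphi=
\begin{cases}
(t^{2m}:1:ft^m) & \text{on } U_+,\\
(1:t^{-2m}:ft^{-m}) & \text{on } U_-\text{ and on }
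                      \pi^{-1}(C\setminus\{q\}),\\
(v^m:u^m:\alpha^mf) & \text{near } \pi^{-1}(q).
\end{cases}
\]
In each line the entries are regular and one of them is a unit, so
$\varphi$ is a morphism. It is surjective and generically finite, since
$t^{2m}$ and $ft^m$ are algebraically independent. In its Stein
factorization $Z_2\to S\to\PP^2$, the first map is therefore birational,
and the normal surface $S$ is finite over $\PP^2$, hence projective.
\end{atom}

\begin{atom}
The group $\Pic(Z_2)$ is cyclic by \ref{pic}, and $\varphi^*\O(1)$ has
self-intersection $\deg(\varphi)>0$. So every non-zero class has
positive square.

By the formulas in \ref{map}, the two vertices and the two points
$u=v=0$ are sent to coordinate points of $\PP^2$. The preimage of the
line $x_0+x_1+x_2=0$ is thus a curve in the smooth locus of $Z_2$. Any
of its irreducible components, taken with the reduced structure, is an
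integral Cartier divisor $D$. Being effective and non-zero on a proper
surface, $D$ is not principal. Hence $D^2>0$, which completes the proof
of (iii).
\end{atom}

\begin{thebibliography}{99}

\bibitem{AHS}
K.~Altmann, J.~Hausen, H.~S\"u\ss:
Gluing affine torus actions via divisorial fans.
Transform. Groups 13 (2008), 215--242.

\bibitem{Art}
M.~Artin:
Some numerical criteria for contractability of curves on algebraic
surfaces. Amer. J. Math. 84 (1962), 485--496.

\bibitem{SGA6}
P.~Berthelot, A.~Grothendieck, L.~Illusie:
Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch (SGA~6).
Lecture Notes in Math. 225, Springer, 1971.

\bibitem{FZ}
H.~Flenner, M.~Zaidenberg:
Normal affine surfaces with $\mathbb C^*$-actions.
Osaka J. Math. 40 (2003), 981--1009.

\bibitem{Fuj}
O.~Fujino:
Minimal model theory for log surfaces in Fujiki's class $\mathcal C$.
Nagoya Math. J. 244 (2021), 256--282.

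\bibitem{FMS}
O.~Fujino, N.~Moriyama, H.~Sato:
Non-projective complete log canonical surfaces.
Preprint (2026), arXiv:2606.05881.

\bibitem{Har}
R.~Hartshorne:
Algebraic geometry. Graduate Texts in Math. 52, Springer, 1977.

\bibitem{Kol}
J.~Koll\'ar:
Lectures on resolution of singularities.
Ann. of Math. Stud. 166, Princeton University Press, 2007.

\bibitem{Nag}
M.~Nagata:
On the imbeddings of abstract surfaces in projective varieties.
Mem. Coll. Sci. Univ. Kyoto Ser. A 30 (1957), 231--235;
Existence theorems for nonprojective complete algebraic varieties.
Illinois J. Math. 2 (1958), 490--498.

\bibitem{PS}
L.~Petersen, H.~S\"u\ss:
Torus invariant divisors.
Israel J. Math. 182 (2011), 481--504.

\bibitem{Sch}
S.~Schr\"oer:
On non-projective normal surfaces.
Manuscripta Math. 100 (1999), 317--321; arXiv:math/9911004.

\bibitem{Sil}
J.~H.~Silverman:
The arithmetic of elliptic curves.
Graduate Texts in Math. 106, Springer, 1986.

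\end{thebibliography}

\end{document}
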